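\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The Functional Batch Theorem\\ For Simplex Codes Over All Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
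\begin{document}
\maketitle

\begin{abstract}
We determine, for every finite field and every dimension, how many arbitrary requests the simplex
code can serve from pairwise disjoint sets of at most two servers. For the $q$-ary simplex code of
dimension $s$ and length $N=(q^s-1)/(q-1)$, the answer is $(N+1)/2$ if $q$ is even and
$(q^{s-1}+1)/2$ if $q$ is odd. For $m$ copies of the code it is
$m+\lfloor mq/2\rfloor(q^{s-1}-1)/(q-1)$; the case $m=q-1$ is a recent theorem of Essayag and
Zabokritskiy. It follows that the minimum length of a functional batch code with list size
$m(N+1)/2$ is $mN$ whenever $mq$ is even, and that for $s\ge2$ these are all the cases of equality in
the counting bound. This completes the solution of a problem of K\i l\i\c{c}, Ravagnani and
Salizzoni.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q$ be a prime power and $s\ge1$, and choose one nonzero vector, called a server, in each of the
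$N\coloneqq(q^s-1)/(q-1)$ one-dimensional subspaces of $\F_q^s$. These vectors are the columns of a
generator matrix of the $q$-ary simplex code. We are given $t$ nonzero vectors, not necessarily
distinct, and wish to express each of them through at most two servers without using any server
twice. How large may $t$ be if this is to succeed for every choice of the $t$ vectors? We show that
the hardest choice is the one in which all of them are equal.

The question belongs to the theory of batch codes, which goes back to Ishai, Kushilevitz, Ostrovsky
and Sahai~\cite{IKOS}. An $s\times n$ matrix over $\F_q$ \emph{serves} a list $r_1,\dots,r_t$ of
nonzero vectors, the \emph{requests}, if it has pairwise disjoint sets of columns $R_1,\dots,R_t$,
the \emph{recovery sets}, with $r_i$ in the span of $R_i$. It does so \emph{with locality two} if
$|R_i|\le2$ for all $i$. A matrix that serves all lists of $t$ requests is a \emph{$t$-functional
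batch code}, and $\FB(s,t,q)$ denotes the least number of columns of such a matrix.

Zhang, Etzion and Yaakobi~\cite{ZEY} conjectured that the binary simplex code is a
$2^{s-1}$-functional batch code, and Hollmann, Khathuria, Riet and Skachek~\cite{HKRS} conjectured
that locality two suffices. Both statements are consequences of the matching conjecture of Balister,
Gy\H{o}ri and Schelp~\cite{BGS}, which Zabokritskiy proved in~\cite{Bin}. Essayag and
Zabokritskiy~\cite{EZ} then showed for every $q$ that the matrix of all $q^s-1$ nonzero vectors
serves any $(q^s+q-2)/2$ requests with locality two. Up to scaling of the columns, this matrix
consists of $q-1$ copies of the simplex code. For odd $q$ they obtained the corresponding result for
two copies. For even $q\ge4$ they left two copies open, and a single copy is covered by their results
only for $q=2$.

We settle the question for any number of copies. Let $S_m$ be a matrix with $mN$ nonzero columns, $m$
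in each one-dimensional subspace, and put
\[
  N'\coloneqq\frac{q^{s-1}-1}{q-1},\qquad
  T_m\coloneqq m+N'\Bigl\lfloor\frac{mq}{2}\Bigr\rfloor .
\]

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $s,m\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} $S_m$ serves every list of $T_m$ requests with locality two.
\item\label{main:b} $S_m$ does not serve $T_m+1$ copies of a request with locality two. If $mq$ is
even, it does not serve them with recovery sets of any size.
\end{enumerate}
\end{theorem}

Since $N=1+qN'$, we have $T_m=m(N+1)/2$ when $mq$ is even. In particular $T_{q-1}=(q^s+q-2)/2$, so
the case $m=q-1$ is \cite[Theorem~1.1]{EZ}. For even $q$ the case $m=1$ achieves the same ratio of
requests to servers with $q-1$ times fewer servers.

A counting argument of K\i l\i\c{c}, Ravagnani and Salizzoni~\cite{KRS} gives
$\FB(s,t,q)\ge2tN/(N+1)$; see \cite[Lemma~2.5]{EZ}. Theorem~\ref{thm:main} determines when this bound
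holds with equality.

\begin{corollary}\label{cor:length}
Let $q$ be a prime power and $s\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{length:a} If $m\ge1$ and $mq$ is even, then $\FB(s,m(N+1)/2,q)=mN$. In particular,
$\FB(s,N+1,q)=2N$ for all $q$.
\item\label{length:b} If $s\ge2$, then $\FB(s,t,q)>2tN/(N+1)$ for every list size $t\ge1$ not
covered by~\ref{length:a}.
\end{enumerate}
\end{corollary}

Whether $\FB(s,N+1,q)=2N$ is Open Problem~3.13 of~\cite{KRS}. After~\cite{EZ} it remained open for
even $q\ge4$ and $s\ge3$.

The following cases of Theorem~\ref{thm:main}\ref{main:a} were known: $q=2$~\cite{Bin}; $m$ divisible
by $q-1$; and $q$ odd with $m$ even~\cite{EZ}. For $m=1$ and lists of equal requests, Chee, Etzion,
Kiah and Zhang~\cite{CEKZ} found the maximum number of disjoint recovery sets of unrestricted size.
It is $T_1$ for even $q$ and $T_1+\lfloor N'/3\rfloor$ for odd $q$, so the parity condition in
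part~\ref{main:b} cannot be dropped. For $q=3$, $m=1$ and sufficiently large $s$, part~\ref{main:a}
also follows from the proof of Grinblat's conjecture by Munh\'a Correia and Sudakov~\cite{CS}: once
one request has taken its own server, each of the other $N'$ requests defines a union of disjoint
nontrivial cliques on at least $3N'-1$ of the remaining servers.

Our contribution is the case $m=1$ for all $q\ge3$ and all $s$. Two ideas in its proof come from the
work just mentioned. As in~\cite{Bin}, disjoint pairs are detected by a coefficient of a Pfaffian. As
in the determinant argument of \cite[Section~3]{EZ}, this coefficient is compared $p$-adically with a
main term, at the price of denominators that are falling factorials. What is new is a choice of
skew-symmetric matrices, one for each request, that become congruent to each other in a suitable
basis.

Section~\ref{sec:model} reduces everything to the case $m=1$ and outlines its proof.
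Section~\ref{sec:forms} develops the tools, which are applied to odd $q$ in Section~\ref{sec:odd} and
to even $q$ in Section~\ref{sec:even}. Section~\ref{sec:conclusion} states what remains open.

\section{Model, statements and outline of the proofs}\label{sec:model}

\subsection{Servers and the upper bound}\label{subsec:upper}

Put $V\coloneqq\F_q^s$. Following~\cite{EZ}, we call the one-dimensional subspaces $\spn{v}$ of $V$
\emph{lines}; the two-dimensional ones are \emph{planes}. Only the lines on which the servers and the
requests lie matter. A list \emph{meets} a line if one of its requests lies on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
Consider disjoint recovery sets for $v$. At most $m$ of them contain a server on $\spn{v}$. Each of
the others has at least two elements, and if it has exactly two, it lies in one of the $N'$ planes
through $v$. Such a plane has $mq$ servers outside $\spn{v}$. This gives the bound $T_m$ for locality
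two, and the bound $m+N'mq/2$ in general.
\end{proof}

Conversely, pairing the servers within each plane through $v$ shows that $S_1$ serves $T_1$ copies of
$v$ with locality two.

\subsection{Reduction to one server on each line}\label{subsec:reduction}

Write $M\coloneqq T_1=1+N'\lfloor q/2\rfloor$. Thus $M=(N+1)/2$ for even $q$, and $M=(q^{s-1}+1)/2$
for odd $q$.

\begin{theorem}\label{thm:one}
For $q\ge3$, the matrix $S_1$ serves every list of $M$ requests with locality two.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}, assuming Theorem~\ref{thm:one}]
We quote two results. The statement of Theorem~\ref{thm:one} holds for $q=2$ (\cite{Bin}; see
\cite[Theorem~1.1]{EZ}), and for odd $q$ the matrix $S_2$ serves every list of $T_2=N+1$ requests
with locality two \cite[Theorem~2.3]{EZ}. For even $q$ we have $T_m=mT_1$, and we distribute the list
over $m$ copies of $S_1$. For odd $q$ we have $T_{m+2}=T_m+T_2$, and we use induction on $m$ in steps
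of two.
\end{proof}

\subsection{Consequences for the minimum length}\label{subsec:length}

\begin{proof}[Proof of Corollary~\ref{cor:length}, assuming Theorem~\ref{thm:main}]
We first recall the counting argument. Let a $t$-functional batch code have $n$ columns, of which
$n_L$ are nonzero vectors on the line $L$. When $t$ requests on $L$ are served, at most $n_L$ recovery
sets are singletons, so $2t-n_L\le n$. Summing over $L$ gives $2tN\le(N+1)n$. Together with
Theorem~\ref{thm:main}\ref{main:a} this proves~\ref{length:a}.

If $2tN=(N+1)n$, then no column is zero and all $n_L$ equal $m\coloneqq2t-n$. So the matrix is $S_m$
and $t=m+N'mq/2$. Equality in $2t-n_L\le n$ also forces every recovery set above to have at most two
elements. By Theorem~\ref{thm:main}\ref{main:b} we get $t\le T_m$, and for $s\ge2$ this means that
$mq$ is even.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:one}}\label{subsec:outline}

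For $s=1$ there is one request and one server. For $s=2$ one request takes its own server, and any
two of the other $q$ servers span $V$. From now on $s\ge3$ and $q=p^{\ell}\ge3$, with $p$ prime.

To each request $r$ we attach an alternating form $\omega_r$ whose terms correspond to recovery sets
for $r$. A list is served if the exterior product of its forms is nonzero. Suppose that, on some
lattice, all $\omega_r$ are congruent modulo $p^{\delta}$ to a single form $\omega$ of rank $2M$. Then
the product is dominated by $\omega^M$, provided that $M(M-1)\cdots(M-j+1)$ has $p$-adic valuation
less than $\delta j$ for every $j$. Roughly, this asks for $\delta>1/(p-1)$.

We identify $V$ with the field of order $q^s$ and construct $\omega_r$ by polynomial interpolation on
the cosets of $\spn{r}$. The lattice is a rescaling of the one spanned by the additive characters. We
obtain $\delta=1/2$ for odd $p$, which suffices for $p\ge5$, and $\delta=3/2$ for even $q\ge8$, which
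suffices after at most two requests have been served by single servers. The cases $p=3$ and $q=4$ lie
exactly on the threshold $\delta=1/(p-1)$. For $q=3$ we find better forms. For $q=4$ and for the higher
powers of~$3$ we gain additional factors of $p$ from forms that occur repeatedly in the product.

\section{Alternating forms and the ring of characters}\label{sec:forms}

Identify $V$ with $\F_Q$, where $Q\coloneqq q^s=p^n$. Let $K$ be a finite extension of $\Q_p$ that
contains the roots of unity of order $p(Q-1)$ and a root of $p$ of degree $28(p-1)$. Fractional powers
of $p$ denote powers of this root. Let $v$ be the valuation of $K$ with $v(p)=1$, let $\cO$ be its
valuation ring, and let $\fm$ be the maximal ideal. We write $(t)_j\coloneqq t(t-1)\cdots(t-j+1)$. A
statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\subsection{A criterion for serving a list}\label{subsec:criterion}

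Let $\cW\subseteq K^V$ be the space of functions with $f(\lambda x)=f(x)$ for all
$\lambda\in\F_q^{\times}$. A bilinear form on $K^V$ is \emph{adapted to $r$} if it is a linear
combination of the forms $(f,g)\mapsto f(x)g(y)$ with $x-y\in\spn{r}$. Alternating bilinear forms are
multiplied in the exterior algebra, where they commute with each other.

\begin{lemma}\label{lem:terms}
Let $z_1,\dots,z_c$ be requests on distinct lines, and let $\omega_1,\dots,\omega_t$ be alternating
forms adapted to requests $r_1,\dots,r_t$. Suppose that $\omega_1\cdots\omega_t$ is nonzero on a
subspace of $\cW$ whose members vanish at $z_1,\dots,z_c$. Then $S_1$ serves the list
$z_1,\dots,z_c,r_1,\dots,r_t$ with locality two.
\end{lemma}

\begin{proof}
Write $\ev_x$ for evaluation at $x$. Each $\omega_i$ is a combination of forms $\ev_x\wedge\ev_y$ with
$x-y\in\spn{r_i}$. Hence some product $\bigwedge_i(\ev_{x_i}\wedge\ev_{y_i})$ with
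$x_i-y_i\in\spn{r_i}$ is nonzero on the subspace. The $2t$ vectors $x_i,y_i$ then lie in distinct
orbits of $\F_q^{\times}$, none of which contains any $z_j$. In particular $x_i-y_i$ spans
$\spn{r_i}$, so the servers on the lines through the nonzero members of $\{x_i,y_i\}$ recover $r_i$.
Each $z_j$ is recovered by its own server.
\end{proof}

By a \emph{lattice} we mean a finitely generated $\cO$-submodule of $\cW$; it need not span $\cW$. The
valuation of a multilinear form on a lattice is the least valuation of its coefficients in a basis,
and congruences between forms are understood coefficientwise. For an alternating bilinear form
$\omega$ put $\omega^{[j]}\coloneqq\omega^j/j!$. The coefficients of $\omega^{[j]}$ are the Pfaffians
of the principal $2j\times2j$ submatrices of $\omega$, so $v(\omega^{[j]})\ge j\,v(\omega)$.

\begin{lemma}\label{lem:perturb}
Let $\omega,\nu_1,\dots,\nu_t$ be alternating forms on a lattice, with $v(\omega)\ge0$, and let
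$\varepsilon_j$ be the $j$th elementary symmetric polynomial in $\nu_1,\dots,\nu_t$. If
$v(\varepsilon_j)>v((t)_j)$ for $1\le j\le t$, then
\[
  \frac1{t!}\prod_{i=1}^t(\omega+\nu_i)\equiv\omega^{[t]}\pmod{\fm}.
\]
\end{lemma}

\begin{proof}
The left side equals $\omega^{[t]}+\sum_{j=1}^t\varepsilon_j\,\omega^{[t-j]}/(t)_j$.
\end{proof}

\begin{definition}\label{def:system}
A \emph{system of precision $\delta$} consists of a lattice $L$, an $\cO$-valued alternating form
$\omega$ on $L$ that has rank $2M$ modulo $\fm$, and, for every request $r$, an alternating form
$\omega_r$ adapted to $r$ with $\omega_r\equiv\omega\pmod{p^{\delta}}$ on $L$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that a system of precision $\delta$ exists. Let $0\le c\le M$, and assume that
$v((M-c)_j)<\delta j$ for $1\le j\le M-c$. Then $S_1$ serves with locality two every list of $M$
requests that meets at least $c$ lines.
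\end{proposition}

\begin{proof}
Choose requests $z_1,\dots,z_c$ of the list on distinct lines. The functions in $L$ that vanish at all
of them form a direct summand $L_0$ of corank at most $c$. Modulo $\fm$, the restriction of $\omega$ to
$L_0$ has rank at least $2(M-c)$, so $\omega^{[M-c]}\not\equiv0$ on $L_0$. By Lemma~\ref{lem:perturb}
the product of the forms $\omega_r$ over the other $M-c$ requests is nonzero on $L_0$. Now apply
Lemma~\ref{lem:terms}.
\end{proof}

\subsection{A basis of the ring of characters}\label{subsec:ring}

Embed $\F_Q$ in $\cO/\fm$, and let $X\colon V\to\cO$ be the Teichm\"uller map, that is, the
multiplicative map with $X(x)\equiv x\pmod{\fm}$ and $X(0)=0$. For an integer $k\ge0$ let
$k_0,k_1,\dots$ be its digits in base $p$, and let $\sigma(k)$ be their sum. Put
\[
  f_k\coloneqq p^{\sigma(k)/(p-1)}X^k\quad(0\le k\le Q-1),\qquad u_i\coloneqq f_{p^i}\quad(0\le i<n),
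\]
where $f_0=1$. With indices taken modulo $n$, we have
\begin{equation}\label{eq:carry}
  f_k=\prod_iu_i^{k_i},\qquad u_i^p=p\,u_{i+1}.
\end{equation}
So the $f_k$ multiply by cyclic addition of the exponents in base $p$, and each carry produces a
factor~$p$. Presentations of this type are familiar from Raynaud~\cite{Ray}.

Fix a primitive $p$th root of unity $\zeta$ and put $\psi_\eta(x)\coloneqq\zeta^{\Tr(\eta x)}$ for
$\eta\in V$, where $\Tr$ is the trace to $\F_p$. Let $R$ be the ring of functions spanned over $\cO$
by these characters. For a request $r$ let $R_r$ be the subring spanned by the characters that are
trivial on $\spn{r}$.

\begin{lemma}\label{lem:basis}
The functions $f_0,\dots,f_{Q-1}$ form a basis of $R$ over $\cO$. For every request $r$, the functions
$f_0,\dots,f_{q-1}$ form a basis of $R$ over $R_r$.
\end{lemma}

\begin{proof}
Put $G_k\coloneqq\sum_{\eta\ne0}X(\eta)^{-k}\psi_\eta$. As $Q-1$ is a unit, $1,G_0,\dots,G_{Q-2}$ is a
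basis of $R$. We have $G_0=Q-1-f_{Q-1}$. For $1\le k\le Q-2$ we have $G_k=G_k(1)X^k$, and
Stickelberger's theorem \cite[Chapter~11]{BEW} states that the Gauss sum $G_k(1)$ has valuation
$\sigma(k)/(p-1)$. Thus $G_k$ is a unit multiple of $f_k$, which proves the first assertion.

The ring $R_r$ is the group ring of a $p$-group over $\cO$, hence local, and $R$ is free of rank $q$
over it. Let $I$ be the augmentation ideal of $R_r$. Restriction of functions to $\spn{r}\cong\F_q$
identifies $R/IR$ with the ring spanned by the characters of $\F_q$. Since
$f_a(\lambda r)=X(r)^af_a(\lambda)$, the first assertion, applied to the field $\F_q$, shows that
$f_0,\dots,f_{q-1}$ span $R/IR$. By Nakayama's lemma they generate $R$ over $R_r$, so they form a
basis.
\end{proof}

For $0\le a<q$ let $\Pi_a=\Pi_a^r$ be the projection of $R$ onto the summand $f_aR_r$, extended
linearly to $K^V$. Concretely, on each coset of $\spn{r}$ one interpolates $f$ by a polynomial in $X$
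of degree less than $q$, and $\Pi_af$ is the term of degree $a$. Hence $(\Pi_af)(x)$ depends only on
the values of $f$ on $x+\spn{r}$. Since the interpolation nodes are distinct modulo $\fm$, the map
$\Pi_a$ also preserves the set of $\cO$-valued functions.

The \emph{class} of an exponent is its least nonnegative residue modulo $q$. Throughout, $e$ and $e'$
denote the classes of the exponents $k$ and $k'$. For classes $a,b$ let $d(a,b)$ be the number of
positions $i$ with $a_i>b_i$, and let $\gamma(a,b)$ be the number of carries in the addition of $a$
and $b$.

\begin{lemma}\label{lem:carry}
For every exponent $k$ and every class $a$ we have
\[
  \Pi_af_k\in p^{d(e,a)}f_aR_r\qquad\text{and}\qquad f_kf_a\in p^{\gamma(e,a)}R .
\]
\end{lemma}

\begin{proof}
The second assertion follows from $f_kf_a=f_{k-e}f_ef_a$ and~\eqref{eq:carry}. For the first, let
$\mathfrak a$ be the $\cO$-span of the functions $p^{d(e,e')}f_{k'}$, $0\le k'<Q$. When $f_{k'}$ is
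multiplied by some $u_i$, a digit of the exponent can decrease only through a carry, which contributes
a factor $p$. Therefore $\mathfrak a$ is an ideal of $R$. It contains $f_k$, and it contains
$\mathfrak a'\coloneqq\bigoplus_{a<q}p^{d(e,a)}f_aR_r$. Each class has $Q/q$ exponents and $R_r$ has
rank $Q/q$ over $\cO$, so $R/\mathfrak a$ and $R/\mathfrak a'$ have the same finite length. Hence
$\mathfrak a=\mathfrak a'$.
\end{proof}

Let $\varphi(f)$ be the coefficient of $f_{Q-1}$ in $f\in K^V$, and put $k^*\coloneqq Q-1-k$. Then
$\varphi(R)\subseteq\cO$, and
\begin{equation}\label{eq:phi}
  \varphi(f_kf_{k'})=[k'=k^*]\qquad\text{for }k\ne k'.
\end{equation}
Like every linear functional on $K^V$, the map $\varphi$ is a combination of evaluations. The forms
$\varphi(f\,\Pi_bg)$ and $\varphi(\Pi_af\,\Pi_bg)$ are therefore adapted to $r$.

Call $k$ \emph{admissible} if $k=(q-1)i$ with $0\le i\le N$. The $f_k$ with admissible $k$ form a basis
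of $\cW$. Since $N+1=qN'+2$, the classes $0$ and $q-1$ contain $N'+1$ admissible exponents each, and
every other class contains $N'$. So exactly $M$ admissible exponents have class $e<(q-1)/2$, and for
them $k^*$ is admissible of class $q-1-e$.

Each of our lattices will have a basis of scalar multiples $w_k$ of functions $f_k$ with admissible
$k$. On it, $\omega$ will denote the alternating form with
\[
  \omega(w_k,w_{k^*})=-\omega(w_{k^*},w_k)=1\qquad\text{for }e<(q-1)/2
\]
and with all other entries zero. This form has rank $2M$ modulo $\fm$.

\section{Odd characteristic}\label{sec:odd}

In this section $p$ is odd and $\mu\coloneqq(q-1)/2$. A class is \emph{low} if it is at most $\mu$, and
\emph{high} otherwise.

\begin{lemma}\label{lem:oddval}
Let $h>1$ be a power of $p$, let $t=(h+1)/2$, and let $1\le j\le t$. Then $v((t)_j)<2j/(p-1)$. If
$p=3$, then $v((t)_j)<(3j-2)/4$.
\end{lemma}

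\begin{proof}
For $0\le i<t$ we have $2(t-i)=h-(2i-1)$ and $|2i-1|<h$, so $v(t-i)=v(2i-1)$. With $y\coloneqq j-1$
this gives $v((t)_j)=v(1\cdot3\cdots(2y-1))\le v((2j)!)<2j/(p-1)$. Let $p=3$; the case $y=0$ is clear.
Fewer than $y/3^a+1/2$ of the first $y$ odd numbers are divisible by $3^a$. Summing over the $a\ge1$
with $3^a\le2y-1$ and using $\log_3(2y-1)\le(y+1)/2$, we get
$v((t)_j)<y/2+(y+1)/4=(3j-2)/4$.
\end{proof}

\subsection{Characteristic at least five}\label{subsec:five}

For a set $B$ of high classes put
\[
  \beta_{r,B}(f,g)\coloneqq\sum_{b\in B}\varphi(f\,\Pi_b^rg).
\]
Write $\beta_r$ when $B$ consists of all high classes, and let
$\omega_r(f,g)\coloneqq\beta_r(f,g)-\beta_r(g,f)$. This is an alternating form adapted to $r$. Adding
two high classes produces a carry, and $d(e',a)\ge1$ when $e'$ is high and $a$ is low. So
Lemma~\ref{lem:carry} and~\eqref{eq:phi} give, modulo $p$,
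\begin{equation}\label{eq:beta}
  \beta_r(f_k,f_{k'})\equiv
  \begin{cases}0&\text{if $e$ is high},\\ [k'=k^*]&\text{if $e$ is low and $e'$ is high}.\end{cases}
\end{equation}
If both classes are low, we know only that the entry lies in $\cO$.

\begin{proof}[Proof of Theorem~\ref{thm:one} for $p\ge5$]
For admissible $k$ let $w_k\coloneqq p^{1/4}f_k$ if $e$ is low, and $w_k\coloneqq p^{-1/4}f_k$ if $e$
is high. By~\eqref{eq:beta}, $\beta_r(w_k,w_{k'})\equiv[e<\mu,\ k'=k^*]\pmod{p^{1/2}}$ in all cases.
Thus we have a system of precision $1/2$. As $2/(p-1)\le1/2$, Lemma~\ref{lem:oddval} allows us to apply
Proposition~\ref{prop:criterion} with $c=0$.
\end{proof}

\subsection{The field of order three}\label{subsec:three}

\begin{proof}[Proof of Theorem~\ref{thm:one} for $q=3$]
By Lemma~\ref{lem:oddval} and Proposition~\ref{prop:criterion} it suffices to construct a system of
precision~$1$. Put $\bar R\coloneqq R/3R$ and $u\coloneqq u_0$. In $\bar R$ we have $u_i^3=0$ for all
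$i$. Let $C\subseteq\bar R$ be the subalgebra generated by $u_1,\dots,u_{n-1}$, and let
$C^+\coloneqq C+u^2C$, which is also a subalgebra.

For a request $r$ define $(Df)(x)\coloneqq(f(x+r)-f(x-r))/(\zeta-\zeta^{-1})$. This operator
multiplies $\psi_\eta$ by the element of $\{0,\pm1\}$ that represents $\Tr(\eta r)$. It therefore
preserves $R$ and induces a derivation of $\bar R$. The multiplier is congruent to
$\sum_{l<n}X(\eta r)^{3^l}$ modulo~$3$. In the notation of the proof of Lemma~\ref{lem:basis}, it
follows that in $\bar R$ the element $Du_i$ is a unit scalar times
\[
  \sum_{l<n}X(r)^{3^l}G_{3^i-3^l}.
\]
For $l\ne i$, the residue of $3^i-3^l$ modulo $Q-1$ is nonzero and has only the digits $0$ and $2$.
For $l=i$ we have $G_0=-1-f_{Q-1}$ in $\bar R$. Hence $Du_i\in C^+$ for all $i$, and
$\theta\coloneqq Du$ reduces to a unit scalar plus a nilpotent element of $C^+$. So $\theta$ is a unit
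of $R$, and the derivation $\partial\coloneqq\theta^{-1}D$ of $\bar R$ satisfies $\partial u=1$ and
$\partial C\subseteq C^+$.

The alternating form
\[
  \omega_r(f,g)\coloneqq\tfrac12\,\varphi\bigl(u\,\theta^{-1}(f\,Dg-g\,Df)\bigr)
\]
is adapted to $r$. Let $f=a+a'u^2$ and $g=b+b'u^2$ in $\bar R$, with $a,a',b,b'\in C$. Then
$\partial f\in2a'u+C^+$ and $\partial g\in2b'u+C^+$. Since $\varphi$ vanishes on $uC^+=uC$, we obtain
\[
  \omega_r(f,g)\equiv\varphi\bigl(u^2(ab'-a'b)\bigr)\pmod 3 .
\]
By~\eqref{eq:phi}, $\omega_r\equiv\omega\pmod3$ on the lattice spanned by the functions $w_k=f_k$ with
$k$ admissible and $e\ne1$.
\end{proof}

\subsection{Higher powers of three}\label{subsec:nine}

Let $q=3^{\ell}$ with $\ell\ge2$, and let $\omega_r$ be the forms of Subsection~\ref{subsec:five}.
Their precision $1/2$ suffices when the number of factors is one less than a power of three. We
therefore put $h\coloneqq q^{s-1}$ and write
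\[
  M=t+t',\qquad t\coloneqq\frac h3-1,\qquad t'\coloneqq3\cdot\frac{h/9+1}{2}.
\]
The additional $t'$ requests will either take their own servers or come in triples of equal requests.
For the triples we need a second family of forms. Let $B_i$ be the set of high classes $b$ with
$b_0=i$, and put
\[
  \beta'_r(f,g)\coloneqq\beta_{r,B_1}(f,g)+3^{1/4}\beta_{r,B_2}(X^{q-1}f,g),\qquad
  \alpha_r(f,g)\coloneqq\beta'_r(f,g)-\beta'_r(g,f).
\]
The form $\alpha_r$ is alternating and adapted to $r$. We use the lattice with basis
\[
  w_k\coloneqq3^{(\pm1+1-e_0)/4}f_k\qquad(k\text{ admissible}),
\]
where the sign is $+$ for low $e$ and $-$ for high $e$. Let $\alpha$ be the alternating form on it
whose nonzero entries, up to skew-symmetry, are
\begin{align*}
  \alpha(w_k,w_{k^*})&=1&&\text{for }e<\mu,\ e_0=1,\\
  \alpha(w_k,w_{(k+q-1)^*})&=1&&\text{for }e\le\mu,\ e_0=1,\ k_\ell\le1 .
\end{align*}

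\begin{lemma}\label{lem:twoforms}
On this lattice, $\omega_r\equiv\omega\pmod{3^{1/2}}$ and $\alpha_r\equiv\alpha\pmod{3^{1/4}}$ for all
$r$.
\end{lemma}

\begin{proof}
Call $(k,k')$ \emph{mixed} if $e$ is low and $e'$ is high. Put
$P\coloneqq[e\text{ high}]+(\pm1\pm1)/4$, with the signs that belong to $e$ and $e'$. Then $P=0$ for
mixed pairs and $P\ge1/2$ for all others. Since $\ell\ge2$, a carry out of position $0$ and a carry out
of position $\ell-1$ are different carries. For a high class $b$, Lemma~\ref{lem:carry} thus gives
\begin{equation}\label{eq:term}
  v\bigl(\varphi(f_k\,\Pi_bf_{k'})\bigr)\ge[e\text{ high}]+[e'_0>b_0]+[e_0+b_0\ge3].
\end{equation}
Consequently, for every set $B$ of high classes,
\begin{equation}\label{eq:weighted}
  v\bigl(\beta_{r,B}(w_k,w_{k'})\bigr)\ge P+[e_0+e'_0\ge3]+\tfrac14(2-e_0-e'_0)
  \ge P+\tfrac14[e_0+e'_0\ne2].
\end{equation}

\emph{The form $\beta_r$.} By~\eqref{eq:weighted}, only mixed pairs matter modulo $3^{1/2}$. For these,
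the passage from $f_k,f_{k'}$ to $w_k,w_{k'}$ multiplies the entry by a factor of valuation at least
$-1/2$, and by $1$ if $k'=k^*$. The first congruence now follows from~\eqref{eq:beta}.

\emph{The first summand of $\beta'_r$.} Modulo $3^{1/4}$ only mixed pairs with $e_0+e_0'=2$ matter, and
for these the scaling factor is~$1$. By~\eqref{eq:term}, the terms with $b_0\ne e'_0$ vanish
modulo~$3$. So the entry is congruent to $[e'_0=1]\,\beta_r(f_k,f_{k'})\equiv[e_0=1,\ k'=k^*]$.

\emph{The second summand of $\beta'_r$.} For $b\in B_2$ we have $X^{q-1}f_b=u_\ell f_{b-1}$ and
$\gamma(e,b-1)\ge[e\text{ high}]+[e_0=2]$. The entry at $(w_k,w_{k'})$ therefore has valuation at least
\[
  P+[e_0=2]+\tfrac14(3-e_0-e'_0).
\]
This is at least $1/4$ unless the pair is mixed and $(e_0,e'_0)=(1,2)$. In that case the scaling factor
cancels $3^{1/4}$. Moreover $X^{q-1}f_k=u_\ell f_{k-1}\in R$, and
$\sum_{b\in B_2}\Pi_bf_{k'}\equiv f_{k'}\pmod{3R}$ by Lemma~\ref{lem:carry}. So modulo $3$ the entry is
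\[
  \varphi(u_\ell f_{k-1}f_{k'})\equiv[k_\ell\le1,\ k'=(k+q-1)^*].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mainterm}
We have $\omega^{[t]}\alpha^{[t']}\not\equiv0\pmod{\fm}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of the $M$ admissible exponents of class less than $\mu$. Exactly $q/3$ of these
classes have $e_0\ne1$, and the class $0$ is among them. As $qN'=h+N'-1$, the number of exponents in
$I$ with $e_0\ne1$ is
\[
  \frac q3N'+1=t+\kappa,\qquad\text{where }\kappa\coloneqq\frac{N'-1}{3}+2 .
\]
The admissible exponents of class $\mu$ are $k=\mu+q(\mu+(q-1)i)$ with $0\le i<N'$, and they satisfy
$k_\ell\equiv1-i\pmod3$. So $\frac23(N'-1)+1$ of them have $k_\ell\le1$. This number is at least
$\kappa$, because $N'\ge4$. Let $Z$ be a set of $\kappa$ such exponents. For $k\in Z$ the exponent
$k+q-1$ lies in $I$, and its class $\mu-1$ has last digit~$0$.

For $i\in I$ put $x_i\coloneqq w_k$ if $i=k+q-1$ with $k\in Z$, and $x_i\coloneqq w_i$ otherwise. Let
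$y,z$ be indeterminates, and restrict $y\omega+z\alpha$ to the $2M$ basis vectors $x_i$ and $w_{i^*}$,
$i\in I$. This form vanishes on pairs of low classes and on pairs of high classes. Up to sign, its
Pfaffian is thus the determinant of the matrix with entries $(y\omega+z\alpha)(x_i,w_{j^*})$,
$i,j\in I$. An entry off the diagonal can be nonzero only if the class of $j$ is smaller than the class
of $i$, so the matrix is triangular. Its diagonal has the entry $z$ in the $\kappa$ modified rows, $y$
in the other $t$ rows with $i_0\ne1$, and $y+z$ in the remaining rows. The determinant is
$y^tz^{\kappa}(y+z)^{t'-\kappa}$. The coefficient of $y^tz^{t'}$ in it is $1$, and up to sign this is a
coefficient of $\omega^{[t]}\alpha^{[t']}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} for $q=3^{\ell}$, $\ell\ge2$]
Since $t+1$ is a power of three,
\begin{equation}\label{eq:t}
  v((t)_j)=v(j!)<j/2\qquad(1\le j\le t).
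\end{equation}
If the list meets at least $t'$ lines, Proposition~\ref{prop:criterion} applies with $c=t'$.

Otherwise, remove triples of requests on a common line for as long as possible. At most
$2(t'-1)=t+2$ requests remain. Their number is congruent to $t$ modulo~$3$, so it is at most $t$. After
scaling the requests, we can therefore split the list into $t'/3$ triples of equal requests and $t$
further requests. Give the form $\alpha_r$ to each request $r$ in a triple, and $\omega_r$ to each of
the others. By~\eqref{eq:t} and Lemmas~\ref{lem:perturb} and~\ref{lem:twoforms}, the product of the $t$
forms $\omega_r$, divided by $t!$, is congruent to $\omega^{[t]}$ modulo $\fm$.

For a triple write $\nu\coloneqq\alpha_r-\alpha$. Then $(1+\nu)^3=1+3\nu+3\nu^2+6\nu^{[3]}$. A term of
degree $j$ in the product of these expressions involves at least $J\coloneqq\lceil j/3\rceil$ triples.
So the elementary symmetric polynomials in the $t'$ differences satisfy $v(\varepsilon_j)\ge J+j/4$. On
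the other hand, Lemma~\ref{lem:oddval} gives
\[
  v((t')_j)=J+v\bigl((t'/3)_J\bigr)<J+\frac{3J-2}{4}\le J+\frac j4\qquad(1\le j\le t').
\]
By Lemma~\ref{lem:perturb}, the product of the $t'$ forms $\alpha_r$, divided by $t'!$, is congruent to
$\alpha^{[t']}$ modulo $\fm$. By Lemma~\ref{lem:mainterm} the product of all $M$ forms is nonzero, and
Lemma~\ref{lem:terms} completes the proof.
\end{proof}

\section{Characteristic two}\label{sec:even}

Let $q=2^{\ell}\ge4$. Put $M_i\coloneqq1+(q+\dots+q^{i-1})/2$, so that $M_1=1$, $M_s=M$ and
$\sigma(M)=s$. Legendre's formula gives $v((t)_j)=j+\sigma(t-j)-\sigma(t)$. We shall also use
\begin{equation}\label{eq:digits}
  \sigma(M-j)-\sigma(M)\le i(\ell-1)-2\qquad\text{for }M_i<j\le M_{i+1},\ 1\le i<s .
\end{equation}
Indeed, $M-j$ is the sum of $M-M_{i+1}$, whose digit sum is $s-1-i$, and of $M_{i+1}-j<q^i/2$, whose
digit sum is at most $i\ell-1$.

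\subsection{The forms}\label{subsec:evenforms}

For a request $r$ and classes $a,b$ put $E_{ab}(f,g)\coloneqq\varphi(\Pi_a^rf\,\Pi_b^rg)$, and let
\[
  \omega_r\coloneqq\sum_{a<b}(E_{ab}-E_{ba}),\qquad \Sigma_r\coloneqq\sum_aE_{aa}.
\]
The form $\omega_r$ is alternating and adapted to $r$. In set-theoretic expressions we identify a class
with the set of positions of its nonzero binary digits. We use the lattice with basis
$w_k\coloneqq2^{\ell/4-|e|/2}f_k$, $k$ admissible, and put $\nu_r\coloneqq\omega_r-\omega$.

\begin{lemma}\label{lem:even}
For distinct admissible $k,k'$ we have
\[
  \nu_r(w_k,w_{k'})\equiv-\Sigma_r(w_k,w_{k'})\pmod{2^{3/2}},\qquad
  v\bigl(\Sigma_r(w_k,w_{k'})\bigr)\ge\tfrac12\bigl(\ell+|e\mathbin{\triangle}e'|\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:carry},
\begin{equation}\label{eq:E}
  v\bigl(E_{ab}(f_k,f_{k'})\bigr)\ge|e\setminus a|+|e'\setminus b|+|a\cap b|.
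\end{equation}
The right side is at least $|e\cap e'|$, and it is at least $|e\cup e'|$ if $a=b$. The scaling adds
$(\ell-|e|-|e'|)/2$. This proves the bound for $\Sigma_r$, and it shows that
$v(E_{ab}(w_k,w_{k'}))\ge(\ell-|e\mathbin{\triangle}e'|)/2$.

The latter bound is at least $1/2$ unless $e'$ is the complement of $e$. In that case the scaling
factor is $1$, and by~\eqref{eq:E} all $E_{ab}(w_k,w_{k'})$ with $(a,b)\ne(e,e')$ vanish modulo~$2$. In
every case, the sum of $E_{ab}(w_k,w_{k'})$ over all $a,b$ is $\varphi(w_kw_{k'})=[k'=k^*]$. Hence
\[
  \sum_{a>b}E_{ab}(w_k,w_{k'})\equiv[e>e',\ k'=k^*]\pmod{2^{1/2}}.
\]
The congruence of the lemma follows from
$\omega_r=\sum_{a,b}E_{ab}-2\sum_{a>b}E_{ab}-\Sigma_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} for even $q\ge8$]
By Lemma~\ref{lem:even} we have a system of precision $3/2$. Proposition~\ref{prop:criterion} thus
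requires $\sigma(M-c-j)-\sigma(M-c)<j/2$ for $1\le j\le M-c$.

For $q=8$ take $c=0$. The case $j=1$ is clear because $M$ is odd. For $M_i<j\le M_{i+1}$, the
bound~\eqref{eq:digits} is $2i-2\le8^{i-1}/4<j/2$.

For $q\ge16$ take $c=2$; lists that meet only one line were served in Subsection~\ref{subsec:upper}. We
have $\sigma(M-2)=\sigma(M)+\ell-3$. If $M_i<j+2\le M_{i+1}$, then~\eqref{eq:digits} gives
\[
  \sigma(M-2-j)-\sigma(M-2)\le(i-1)(\ell-1).
\]
For $i=1$ this is less than $j/2$. For $i\ge2$ we have $j\ge q^{i-1}/2$, and
$(i-1)(\ell-1)<(i-1)q/4\le q^{i-1}/4\le j/2$ because $\ell\ge4$.
\end{proof}

\subsection{The field of order four}\label{subsec:four}

For $q=4$, Lemma~\ref{lem:even} gives precision $1$ only. We rescale once more, so that the part of
$\nu_r$ of least valuation lies in a two-dimensional space that does not depend on $r$. Write
$k=e+4y$ and $k'=e'+4y'$, and put
\[
  w'_k\coloneqq2^{(n-2-2\sigma(y))/14}\,w_k,\qquad \Delta\coloneqq n-2-\sigma(y)-\sigma(y').
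\]
The new basis multiplies the $(k,k')$ entry of a form by $2^{\Delta/7}$. Since $\Delta=0$ for $k'=k^*$,
the matrix of $\omega$ does not change.

\begin{lemma}\label{lem:four}
On the lattice spanned by the $w'_k$ there are alternating forms $A_+,A_-$ of valuation at least $1$
such that, for every request $r$,
\[
  \nu_r\equiv X(r)^3A_++X(r)^{-3}A_-\pmod{2^{8/7}}.
\]
\end{lemma}

\begin{proof}
Let $k\ne k'$ and $\rho\coloneqq v(\nu_r(w_k,w_{k'}))$, so that $\rho\ge1$. We show that
$\rho+\Delta/7\ge8/7$, except possibly when $\Delta=0$ and $k+k'=Q-1\pm3$.

Suppose first that $\rho\ge3/2$. We may assume $k'\ne k^*$, so that the entry of $\nu_r$ is that of
$\omega_r$. The functions $X^0,\dots,X^{Q-1}$ form a basis of the $\cO$-valued functions, so $\varphi$
maps these into $2^{-n}\cO$. The projections $\Pi_a$ preserve them. Therefore
\[
  v\bigl(\omega_r(f_k,f_{k'})\bigr)\ge\sigma(k)+\sigma(k')-n=|e|+|e'|-2-\Delta .
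\]
It follows that $\rho\ge-1-\Delta$, and so $\rho+\Delta/7\ge(6\rho-1)/7\ge8/7$.

Now let $\rho<3/2$. By Lemma~\ref{lem:even} we have $e=e'$ and $v(\Sigma_r(w_k,w_{k'}))<3/2$. For
$a\ne e$, the bound~\eqref{eq:E} gives $v(E_{aa}(w_k,w_{k'}))\ge2$. Hence
$v(E_{ee}(f_k,f_{k'}))<|e|+1$. We claim that $y$ and $y'$ have no binary digit $1$ in common. For
classes $a,b$, the product $f_af_b$ either lies in $2R$ or equals $f_{a+b}$ with $a+b<q$. Consequently
$\Pi_0$ induces a ring homomorphism $R\to R_r/2R_r$, and
$\Pi_ef_k\equiv f_e\,\Pi_0f_{4y}\pmod{2f_eR_r}$. A common digit would give $f_{4y}f_{4y'}\in2R$, and
then $\Pi_ef_k\,\Pi_ef_{k'}\in2f_e^2R_r\subseteq2^{|e|+1}R$, a contradiction. This proves the claim,
which implies $\Delta\ge0$. If $\Delta\ge1$, then $\rho+\Delta/7\ge8/7$. If $\Delta=0$, then
$y+y'=Q/4-1$ and $k+k'=Q-4+2e$. As $3$ divides both $k+k'$ and $Q-4$, we get $e\in\{0,3\}$, that is,
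$k+k'=Q-1\pm3$.

Finally, the substitution $x\mapsto rx$ preserves $\varphi$, multiplies $f_k$ by $X(r)^k$, and turns
the projections of $r$ into those of the request $1\in\F_Q$. Hence
$\omega_r(f_k,f_{k'})=X(r)^{k+k'}\omega_1(f_k,f_{k'})$. We may therefore take for $A_\pm$ the part of
the matrix of $\omega_1$ in the positions with $k+k'=Q-1\pm3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one} for $q=4$]
Let $\varepsilon_j$ be the $j$th elementary symmetric polynomial in the $M$ forms $\nu_r$ of the list.
By Lemma~\ref{lem:four} it is an $\cO$-linear combination of products of $A_+^aA_-^b$ with $j-a-b$
forms of valuation at least $8/7$. We have $v(A_\pm^a)\ge a+v(a!)\ge a+(a-1)/7$, and so
\[
  v(\varepsilon_j)\ge j+\frac{j-2}{7}.
\]
For $j=1$ this exceeds $v(M)=0$. For $M_i<j\le M_{i+1}$, the bound~\eqref{eq:digits} gives
$v((M)_j)\le j+i-2$. Here $j-2\ge M_i-1>7(i-2)$, since $M_1=1$ and $M_i-1\ge4^{i-1}/2$ for $i\ge2$. Thus
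$v(\varepsilon_j)>v((M)_j)$ for all $j$. By Lemma~\ref{lem:perturb} the product of the forms $\omega_r$
is nonzero, and Lemma~\ref{lem:terms} applies.
\end{proof}

Theorem~\ref{thm:one} is now proved for every $q\ge3$, and with it Theorem~\ref{thm:main} and
Corollary~\ref{cor:length}.

\section{Concluding remarks}\label{sec:conclusion}

With recovery sets of size at most two, any number of copies of any simplex code serves as many
arbitrary requests as equal ones. When $mq$ is even, larger recovery sets bring no improvement and no
shorter code achieves the same list size. Two questions are not answered here.

\emph{Larger recovery sets when $mq$ is odd.} For odd $q$ the simplex code serves
$M+\lfloor N'/3\rfloor$ equal requests if the size of the recovery sets is not
restricted~\cite{CEKZ}. We do not know whether it serves every list of this length. Our method detects
only single servers and pairs.

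\emph{Finding the recovery sets.} Like the arguments of~\cite{Bin,EZ}, our proof shows that a
coefficient is nonzero. It gives no algorithm that finds the recovery sets in time polynomial in~$N$.

\end{document}
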